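\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}

\title{Randomness amplification and privatisation from min-entropy sources with a fixed number of devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a device-independent protocol for randomness amplification and privatisation that assumes only a bound on the min-entropy of the whole source string. With $D$ isolated devices it handles every public source of min-entropy rate above $1/D$. Earlier protocols with a fixed number of devices needed a structured source or a very high entropy rate. The output length is linear in the source length, the error is exponentially small, a constant level of noise is tolerated, and the adversary may be entangled with the devices.

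The threshold $1/D$ is optimal among protocols whose device inputs are affine functions of the source. Among all non-adaptive protocols it is optimal for two devices, and optimal up to a factor of two for any $D$. If the devices may communicate between rounds, we reach every rate above $D/(2D-1)$. The results are asymptotic and the constants are far from practical.
\end{abstract}

\tableofcontents

\section{Overview}

\subsection{Introduction}

Cryptography consumes bits that are uniform and private, while physical random number generators (RNGs) deliver bits that are only hard to predict. No classical procedure closes this gap from a single weak source \cite{SV,CG}. A Bell test can do so, even when it is run on devices built by the adversary \cite{CR}. Foreman et al.~\cite{FWEBC}, building on \cite{Brandao,KAF}, gave an end-to-end protocol for this task with three devices, noise tolerance and a linear generation rate.

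That protocol models the RNG as a Santha-Vazirani (SV) source: every bit equals $0$ with probability in $[\frac12-\delta,\frac12+\delta]$, whatever the earlier bits were. One stuck bit violates this condition. So does one parity check among the bits, or a short period in which the adversary controls the RNG. Such faults cost little entropy, but the security proof no longer applies.

The standard model that covers them is the \emph{min-entropy source}, which only promises that no output string is too likely. Chung, Shi and Wu \cite{CSW} amplify such sources, but their number of devices grows as the error decreases. The question left open in \cite{KAF,Ram} is:
\begin{itemize}
\item[] \textit{Can a general min-entropy source be amplified with a fixed number of devices, and how many are needed?}
\end{itemize}

\subsection{Our results}

\paragraph{Amplification without structure.} We keep the adversary and the security definition of \cite{FWEBC} and remove the SV condition.
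\begin{itemize}
\item With $D\geq2$ devices that stay isolated throughout the protocol, every source of min-entropy rate $\alpha>1/D$ can be amplified and privatised (Theorem~\ref{thm:main}). From $n$ source bits we obtain $\Omega(n)$ bits with error $2^{-\Omega(n)}$, at a noise level independent of $n$. Any constant rate is therefore covered by $\lfloor1/\alpha\rfloor+1$ devices.
\item If the devices are isolated only during each round, which is the assumption of \cite{FWEBC}, the same holds for $\alpha>D/(2D-1)$ (Theorem~\ref{thm:comm}).
\end{itemize}

\paragraph{The number of devices.} A protocol is \emph{non-adaptive} if the inputs to the devices depend on the source only. Our protocols and that of \cite{FWEBC} are of this kind. Theorem~\ref{thm:lower} shows that no such protocol works below rate $1/(2D)$. With two devices none works below $1/2$, and with inputs that are affine functions of the source none works below $1/D$. Thus a fixed number of devices suffices for non-adaptive amplification exactly when the entropy rate is bounded away from zero.

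\section{Relation to previous work}

\subsection{Other works on randomness amplification}

For SV sources, every bias $\delta<\frac12$ can be amplified \cite{Gallego,Brandao}, and two devices suffice for privatisation at a linear rate \cite{KAF}. Work after \cite{FWEBC} has given faster extractors \cite{FWMC} and a loophole-free experiment \cite{Kulikov}. For sources outside the SV model, the closest results are the following.
\begin{itemize}
\item Chung, Shi and Wu \cite{CSW} allow arbitrarily low entropy rates and quantum side information about the source. Their number of devices is polynomial in the inverse of the error. In \cite{Bouda} it grows with the length of the source.
\item Plesch and Pivoluska \cite{PP} use three devices and an unstructured source. They need a rate above $\frac14\log_210\approx0.83$ and fault-free devices. With three noisy devices we reach $1/3$, or $3/5$ if they communicate between rounds.
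\item Ramanathan \cite{Ram} uses two devices. His source consists of two blocks, each with its own entropy guarantee, the second at rate above $1/2$. Block sources are also treated in \cite{Liu}, under computational assumptions.
\item Thinh, Sheridan and Scarani \cite{TSS} showed that a Bell test can be faked if its settings are read directly from a source of low min-entropy. For $D$ parties with many settings their bound tends to rate $1/D$. Theorem~\ref{thm:main} shows that this barrier can be approached. Theorem~\ref{thm:lower} extends it to protocols that first process the source.
\end{itemize}

\subsection{Techniques taken from earlier work}

We use the magic square of Mermin and Peres \cite{MP}. Its link to non-planar graphs is due to Arkhipov \cite{Ark}, and the way we derive anticommutation from it is standard in self-testing \cite{WBMS}. Miller and Shi \cite{MS} showed that such games give one player randomness unknown to the other, and this randomness was accumulated over many rounds in \cite{GEAT}. We give a direct accumulation proof, in the spirit of quantum probability estimation \cite{ZFK}.

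The analysis of the extractor adapts an argument of K\"onig and Terhal \cite{KT}. Replacing a threshold by a low-degree polynomial is a technique from communication complexity \cite{Razborov}. The classical simulation in our lower bound is Vorob'ev's gluing construction \cite{Vorobev}.

\section{Idea of the protocol}

\subsection{Data collection}

The user cuts the source into symbols from an alphabet $[q]=\{1,\dots,q\}$ of constant size. In each round, each device receives one symbol and returns an answer. The adversary can exclude most combinations of symbols, and the user does not know which ones remain.

\subsection{Randomness certification}

Above rate $1/D$, a constant fraction of the rounds have the following property. For some pair of devices, the likely input pairs form a graph with enough edges to contain $K_{3,3}$ as a minor. A magic square can be laid out on any such graph. The user cannot locate the minor, so every possible layout is tested in every round. One of these tests certifies randomness in the output of one device, even against the other devices.

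\subsection{Randomness post-processing}

Earlier protocols keep fresh source bits for the extractor. We cannot, because those bits might have no entropy. Instead we use the whole source a second time. This works because each device sees at most a fraction $1/D$ of it.

Reusing the source has a price. The decision to abort now depends on both inputs of the extractor, so the devices might try to abort exactly when they dislike the output. We rule this out by approximating the decision with a polynomial of low degree. Each of its terms involves few rounds and reveals too little to bias the extractor.

\section{Main tools and ingredients}

\subsection{Security definition}

Let $X\in\{0,1\}^n$ be the source and $Z\in\{0,1\}^m$ the output. The adversary holds classical information $\Lambda$ and a quantum system $E$. The source is public, so she also learns $X$. Let $\rho^{\rm acc}$ be the final state restricted to the event of not aborting, so that its trace is the probability of that event. As in \cite{FWEBC}, we require
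\begin{equation}\label{eq:sec}
\tfrac12\big\|\rho^{\rm acc}_{ZX\Lambda E}-2^{-m}\id_Z\otimes\rho^{\rm acc}_{X\Lambda E}\big\|_1\leq\eps_{sec}.
\end{equation}

\subsection{Imperfect random number generators}

A source has \emph{rate} $\alpha$ if
\begin{equation}\label{eq:source}
\Pr[X=x\mid\Lambda=\lambda]\leq2^{-\alpha n}\qquad\text{for all }x,\lambda.
\end{equation}
Logarithms are in base 2. An SV source of bias $\delta$ is a special case, with $\alpha=-\log(\frac12+\delta)$. A bound that holds only on average over $\lambda$ is also enough. By Markov's inequality it gives \eqref{eq:source} for any smaller rate, except with exponentially small probability.

\subsection{The Bell test}\label{sec:test}

The magic square has nine \emph{cells} and six \emph{contexts}, namely its rows and columns. An \emph{answer} to a context assigns $\pm1$ to its three cells, with product $-1$ for the third column and $+1$ otherwise. An answer is encoded in two bits.

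There is one \emph{test} for each pair of devices $i<j$ and each pair of maps $\varphi,\varphi'$ from $[q]$ to the contexts. On inputs $u$ and $v$, device $i$ answers the context $\varphi(u)$ and device $j$ answers $\varphi'(v)$. The test is \emph{passed} if the answers agree on all common cells. In each round a device answers all its tests, so its output has $w=2(D-1)6^{2q}$ bits. The round is \emph{lost} if any test fails.

Ideal devices never lose. For each test they share two maximally entangled qubit pairs and measure the relevant row or column of
\[
\begin{pmatrix}
\mathsf X\otimes\id&\id\otimes\mathsf X&\mathsf X\otimes\mathsf X\\
\id\otimes\mathsf Z&\mathsf Z\otimes\id&\mathsf Z\otimes\mathsf Z\\
\mathsf X\otimes\mathsf Z&\mathsf Z\otimes\mathsf X&\mathsf Y\otimes\mathsf Y
\end{pmatrix}.
\]
These Pauli products are real symmetric matrices, so the two devices obtain the same value for a common cell.

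\subsection{Two-source extractors}

A function $\Ext$ of two strings is a \emph{$(k,\eps)$ extractor} if its output is within statistical distance $\eps$ of uniform whenever its inputs are independent and each has min-entropy at least $k$.

\begin{prop}[\cite{CG,Li}]\label{prop:ext}
For every $\varrho>0$ there is $c>0$ such that, for all large $N$, there is a $(\varrho N,2^{-cN})$ extractor $\{0,1\}^N\times\{0,1\}^N\to\{0,1\}^{\lfloor cN\rfloor}$. It can be chosen computable in polynomial time.
\end{prop}

Existence follows from the probabilistic method \cite{CG}. The polynomial-time construction is Theorem 1.1 of the recent preprint \cite{Li}, on which only our running-time claims depend. Shorter inputs are padded with zeros and the output is truncated as needed.

\subsection{List of assumptions}\label{sec:assumptions}

\begin{enumerate}
\item The devices and the adversary obey quantum mechanics. Their dimensions are finite but arbitrary.
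\item The user's classical computer works correctly and the laboratory leaks nothing except $X$. The devices do not leak their records later \cite{BCK}.
\item The source satisfies \eqref{eq:source}. Given $\Lambda$, it is independent of the initial joint state of the devices and $E$, and it is not influenced by the devices' outputs.
\item Each device answers a round before it receives its next input. It may keep a quantum memory.
\item The devices do not communicate with each other during the protocol.
\end{enumerate}
Assumption 3 replaces the SV condition of \cite{FWEBC} and plays the role of its Markov condition. Assumption 5 is the one made in \cite{CSW}, and Theorem~\ref{thm:comm} relaxes it.

\section{Protocol and performance}

\subsection{Steps of the protocol}

We take $q=2^r$ and $n=DrT$, where $T$ is the number of rounds. For other $n$, pad the source with zeros and lower $\alpha$ slightly.

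\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Box 1: Amplification and privatisation of a min-entropy source}

\medskip
\textbf{1. Data collection.} Split $X$ into symbols $X_{t,j}\in[q]$, for $t\leq T$ and $j\leq D$. In round $t$, send $X_{t,j}$ to device $j$ and record its output. Let $A_j\in\{0,1\}^{wT}$ be the full output of device $j$.

\medskip
\textbf{2. Verification.} Abort if more than $\gamma T$ rounds are lost.

\medskip
\textbf{3. Randomness post-processing.} Output the first $m$ bits of
\[
\Ext(A_1,X)\oplus\dots\oplus\Ext(A_D,X).
\]
\end{minipage}}
\end{center}

\subsection{Entropy rates that can be amplified}

\begin{theorem}\label{thm:main}
Let $D\geq2$ and $1/D<\alpha\leq1$. There are constants $r$ and $\gamma,c>0$ such that, for all large $n$, the protocol of Box 1 with a suitable extractor has the following properties under Assumptions 1--5.
\begin{enumerate}
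\item It outputs $m\geq cn$ bits and satisfies \eqref{eq:sec} with $\eps_{sec}\leq2^{-cn}$ for every source of rate $\alpha$.
\item If each round is lost with probability at most $\gamma/2$ given the past, it aborts with probability at most $2^{-cn}$.
\item Its classical computation takes time polynomial in $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:comm}
Let $D\geq2$ and $D/(2D-1)<\alpha\leq1$. Weaken Assumption 5 to allow arbitrary joint operations on the devices between rounds. Run steps 1 and 2 of Box 1 on a suitable prefix of $X$, and output the first $m$ bits of $\Ext(A_1\cdots A_D,X)$. Then the three conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

Theorem~\ref{thm:main} is proved in Apps.~\ref{app:stat}--\ref{app:together} and Theorem~\ref{thm:comm} in App.~\ref{app:comm}.

\subsection{Minimum number of devices}

In a non-adaptive protocol, each device receives a sequence of inputs, of any length, that is a function of $X$. The decision to abort and the output are arbitrary functions of $X$ and the answers. The protocol is \emph{affine} if each input is a fixed-length string of $\mathbb F_2$-affine functions of $X$.

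\begin{theorem}\label{thm:lower}
Consider a non-adaptive protocol for $D$ isolated devices. Suppose that some quantum devices pass it with probability at least $1/2$ for every source of min-entropy at least $k$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $D=2$ and $k\leq n/2-2$;
\item[(b)] the protocol is affine and $k\leq n/D-2$;
\item[(c)] $k\leq n/(2D)-2$.
\end{enumerate}
Then there are deterministic devices and a source of min-entropy at least $k$ for which the protocol never aborts and its first output bit is constant.
\end{theorem}

The proof is in App.~\ref{app:lower}. The attack works even if the source is private.

\subsection{Examples and size of the constants}

Two isolated devices handle every rate above $1/2$, and three handle every rate above $1/3$. For comparison, the three-device protocol implemented in \cite{FWEBC} reaches $\delta\approx0.3$ against general attacks. This corresponds to a rate of about $1/3$, but only for SV sources.

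Our constants are very poor. Each round contains $\binom D2 6^{2q}$ tests, and $q$ grows as $\alpha$ approaches $1/D$. The noise tolerance and the output rate are correspondingly small. Our post-processing is polynomial rather than quasi-linear. For an RNG known to be an SV source, the protocols of \cite{KAF,FWEBC} remain the practical choice.

\section{Conclusion}

Neither the SV condition nor any block structure is needed for amplification and privatisation with a fixed number of noisy devices. For affine non-adaptive protocols, the entropy rate needed with $D$ devices is $1/D$.

\medskip
\noindent\textit{\textbf{Future work.}} We leave the following problems open.
\begin{itemize}
\item Extend the result to quantum side information about the source, as allowed in \cite{CSW}.
\item Close the factor of two in Theorem~\ref{thm:lower} for $D\geq3$, and decide whether adaptive protocols can do better.
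\item Find a test with practical constants.
\end{itemize}

\appendix

\section{Statistical analysis}\label{app:stat}

\subsection{Preliminaries}

It suffices to prove \eqref{eq:sec} for each value of $\Lambda$, so we fix one. Let $\mu$ be the distribution of $X$ and $\rho$ the state of the devices and $E$. Write $x_t\in[q]^D$ for the inputs of round $t$.

The first $t$ rounds of device $j$ are described by a POVM $M_j(a_{\leq t}|x_{\leq t})$ on its initial system. By Assumptions 4 and 5, it depends only on the inputs of device $j$, and
\begin{equation}\label{eq:causal}
\sum_{a_t}M_j(a_{\leq t}|x_{\leq t})=M_j(a_{<t}|x_{<t}).
\end{equation}

For $\sigma\geq0$ and Hermitian $F,F'$, define the positive semidefinite form
\[
\langle F,F'\rangle_\sigma=\Tr(\sigma^{1/2}F\sigma^{1/2}F'),\qquad\|F\|_\sigma^2=\langle F,F\rangle_\sigma .
\]
If $\{M_a\}$ is a POVM, then $\sum_a\|M_a\|_\sigma^2$ is the collision probability of its outcome given a purification of $\sigma$. We use three properties.
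\begin{itemize}
\item[(P1)] If $F,F'\geq0$ then $\langle F,F'\rangle_\sigma\geq0$. Hence $\sum_a\|M_a\|^2_\sigma\leq\|\sum_aM_a\|^2_\sigma$ for $M_a\geq0$.
\item[(P2)] The map $\sigma\mapsto\|F\|_\sigma^2$ is concave, by Lieb's theorem \cite{Lieb}, and homogeneous of degree one. Hence $\sum_b\|F\|^2_{\sigma_b}\leq\|F\|^2_\sigma$ if $\sigma_b\geq0$ and $\sum_b\sigma_b=\sigma$.
\item[(P3)] $\|F\|_\sigma^2\leq\|F\|_\infty^2\Tr\sigma$, with equality for $F=\id$.
\end{itemize}

\subsection{Finding structure in a min-entropy source}\label{app:source}

Set $\Delta=\alpha D-1>0$ and choose an integer $r$ with $\Delta r/4\geq1+\log(D!\,5^{D-1})$. Put
\[
q=2^r,\qquad\theta=\frac{\Delta}{8D},\qquad\kappa=q^{-D}2^{-2/\theta},\qquad G=\lfloor\theta T/D\rfloor .
\]
Given $x_{<t}$, call $s\in[q]^D$ \emph{heavy} if $\mu(s|x_{<t})\geq\kappa$. Round $t$ is \emph{light} if $x_t$ is not heavy.

For $i<j$, let $\Gamma_{ij}$ be the bipartite graph whose edges are the pairs $(s_i,s_j)$ with $s$ heavy. Round $t$ is \emph{rich} if some $\Gamma_{ij}$ has a $K_{3,3}$ minor. We then \emph{assign} the round to device $i$, for the first such pair. Richness and assignment depend only on $x_{<t}$.

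\begin{lemma}\label{lem:count}
A round that is not rich has at most $R=D!\,5^{D-1}q$ heavy tuples.
\end{lemma}

\begin{proof}
A simple graph on $v\geq3$ vertices with no $K_{3,3}$ minor has at most $3v-5$ edges \cite{WH}. So every subgraph of $\Gamma_{ij}$ has a vertex of degree at most 5. Removing such vertices one at a time orients $\Gamma_{ij}$ with all out-degrees at most 5.

For heavy $s$, the orientations of the edges $(s_i,s_j)$ define a tournament on the devices. Every tournament has a directed Hamiltonian path. The tuple $s$ is determined by this path, the symbol at its start, and $D-1$ choices of an out-neighbour.
\end{proof}

Let $\tau$ be the first round at which some device has been assigned $G$ rounds, and let $I$ be that device. The \emph{view} $Y$ consists of $I$, $\tau$, all inputs up to round $\tau$, and the later inputs of device $I$. If no device is assigned $G$ rounds, set $\tau=T$ and $I=\bot$, so that the view is all of $X$.

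A view $y$ is \emph{regular} if at most $\theta T$ of its first $\tau$ rounds are light and $\Pr[Y=y]\geq2^{-\alpha n+4T}$.

\begin{lemma}\label{lem:view}
The view is regular except with probability $2^{1-T}$. For a regular view $y$ we have $I\neq\bot$, and $X$ conditioned on $Y=y$ has min-entropy at least $4T$.
\end{lemma}

\begin{proof}
Given the past, a round is light with probability at most $q^D\kappa$. By a union bound over sets of rounds, more than $\theta T$ rounds are light with probability at most $2^T(q^D\kappa)^{\theta T}=2^{-T}$.

We now count the views with at most $\theta T$ light rounds up to $\tau$. Call a round $t\leq\tau$ exceptional if it is light or rich. There are at most $\theta T+DG\leq2\theta T$ such rounds. Encode the view by the set of exceptional rounds and one symbol per round:
\begin{itemize}
\item the tuple $x_t$ in an exceptional round;
\item the index of $x_t$ among the at most $R$ heavy tuples in any other round $t\leq\tau$;
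\item the input of device $I$, which has $q\leq R$ values, in a round $t>\tau$.
\end{itemize}
A decoder that reads the rounds in order knows the heavy tuples at each step up to $\tau$, and recognises $\tau$ and $I$. So the number of such views is at most
\[
2^Tq^{2D\theta T}R^T\leq2^{(1+\Delta/2)rT}=2^{\alpha n-\Delta rT/2}\leq2^{\alpha n-8T}.
\]
Those of probability below $2^{-\alpha n+4T}$ have total probability at most $2^{-4T}$. This proves the first claim.

For regular $y$, \eqref{eq:source} gives $\Pr[X=x|Y=y]\leq2^{-4T}$. A view with $I=\bot$ determines $X$, so it is not regular.
\end{proof}

\subsection{A single rich round}

Let $\Gamma$ be a bipartite graph on two copies of $[q]$ with a $K_{3,3}$ minor. Then there are six disjoint, non-empty, connected vertex sets $B_C$, one for each context $C$, such that every row set is joined by an edge to every column set. Choose a test $(\varphi,\varphi')$ that sends each vertex of $B_C$ to $C$.

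\begin{lemma}\label{lem:single}
There is an absolute constant $c_0\in(0,1)$ such that the following holds with $\eps_0=c_0/q^2$. For each left vertex $u$, let $M^u_a\geq0$ be indexed by the answers to $\varphi(u)$, with $\sum_aM^u_a=M$. For each right vertex $v$, let $\sigma^v_b\geq0$ be indexed by the answers to $\varphi'(v)$, with $\sum_b\sigma^v_b=\sigma$. Then some edge $(u,v)$ of $\Gamma$ satisfies
\begin{equation}\label{eq:single}
\sum_{(a,b)\text{ passing}}\|M^u_a\|^2_{\sigma^v_b}\leq(1-\eps_0)\|M\|_\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
By (P1) and (P2), the left side is at most $\|M\|^2_\sigma$, so we may normalise $\|M\|_\sigma=1$. Suppose the left side exceeds $1-\eps$ on every edge. We show that $q\sqrt\eps$ is at least an absolute constant.

\emph{Step 1: reduction to projective measurements.} By Naimark's theorem, $M^u_a=K^\dagger P^u_aK$, where the $P^u$ are projective measurements on a common space and $K^\dagger K=M$. Put
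\[
S=K\sigma^{1/2}K^\dagger,\qquad S_{vb}=K(\sigma^v_b)^{1/2}K^\dagger,\qquad\omega=S^2,\qquad\omega_{vb}=S_{vb}^2 .
\]
Then $\langle K^\dagger HK,K^\dagger H'K\rangle_\sigma=\Tr(SHSH')$, and similarly for $\sigma^v_b$. In particular $\Tr\omega=1$. For an edge $(u,v)$, (P2) gives
\begin{equation}\label{eq:blocks}
\sum_{a,a',b}\|P^u_aS_{vb}P^u_{a'}\|_2^2=\sum_b\Tr\omega_{vb}=\sum_b\|M\|^2_{\sigma^v_b}\leq1 .
\end{equation}
The terms with $a=a'$ and $(a,b)$ passing form the left side of \eqref{eq:single}. So all other terms sum to less than $\eps$.

\emph{Step 2: three estimates on an edge.} By (P2), the form $\langle\cdot,\cdot\rangle_\sigma-\sum_b\langle\cdot,\cdot\rangle_{\sigma^v_b}$ is positive semidefinite. Its value on $(M,M)$ is below $\eps$. For Hermitian $H$ with $\|H\|_\infty\leq1$, its value on $(K^\dagger HK,K^\dagger HK)$ is at most $\Tr(SHSH)\leq1$. The Cauchy--Schwarz inequality gives $|\Tr H(\omega-\sum_b\omega_{vb})|\leq\sqrt\eps$, that is,
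\begin{equation}\label{eq:ns}
\Big\|\omega-\sum_b\omega_{vb}\Big\|_1\leq\sqrt\eps .
\end{equation}
For a cell $c\in\varphi(u)$, let $A^c_u=\sum_aa_cP^u_a$, a Hermitian unitary. Expanding in the blocks of \eqref{eq:blocks} gives $\sum_b\|[A^c_u,S_{vb}]\|_2^2\leq4\eps$. If $c$ also lies in $\varphi'(v)$, it gives $\sum_b\|(A^c_u-b_c)S_{vb}\|_2^2\leq4\eps$. Since $\sum_b\|S_{vb}\|_2^2\leq1$, the H\"older and Cauchy--Schwarz inequalities yield
\begin{align}
\sum_b\big\|[A^c_u,\omega_{vb}]\big\|_1&\leq4\sqrt\eps&&\text{for }c\in\varphi(u),\label{eq:comm}\\
\sum_b\big\|(A^c_u-b_c)\omega_{vb}\big\|_1&\leq2\sqrt\eps&&\text{for }c\in\varphi(u)\cap\varphi'(v).\label{eq:agree}
\end{align}

\emph{Step 3: one observable per cell.} Write $F\approx F'$ if $\|F-F'\|_1=O(q\sqrt\eps)$, with an absolute constant. Let $\omega^c_v=\sum_bb_c\,\omega_{vb}$, which is Hermitian. By \eqref{eq:ns} and \eqref{eq:agree}, $\|A^c_u\omega-\omega^c_v\|_1\leq3\sqrt\eps$ on every edge whose two contexts contain $c$.

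Let $C,C'$ be the row and column through $c$. Pick an edge $(u_c,v_c)$ joining $B_C$ and $B_{C'}$, and set $A_c=A^c_{u_c}$. The set $B_C\cup B_{C'}$ is connected and has at most $2q$ vertices. Summing along paths gives, for all its left vertices $u$ and right vertices $v$,
\begin{equation}\label{eq:transport}
A^c_u\omega\approx\omega^c_v\approx A_c\omega\approx\omega A_c\approx\omega A^c_u .
\end{equation}
The last two relations follow by taking adjoints.

For unitaries $U,U'$, write $U\sim U'$ if $U\omega\approx U'\omega$. This relation is preserved by multiplication on the left by any unitary. By \eqref{eq:transport}, it is also preserved by multiplication on the right by any $A_c$.

\emph{Step 4: the parity relations.} Let a context $C$ have cells $c,c',c''$ and sign $\pi$. We claim that $A_cA_{c'}\sim\pi A_{c''}$. If $B_C$ contains a left vertex $u$, then \eqref{eq:transport} gives
\[
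A_cA_{c'}\sim A^c_uA_{c'}\sim A^c_uA^{c'}_u=\pi A^{c''}_u\sim\pi A_{c''}.
\]
Otherwise $B_C$ is a single right vertex $v$, adjacent to $u_c$ and $u_{c'}$. Using \eqref{eq:ns} and then \eqref{eq:agree} twice,
\[
A_cA_{c'}\omega\approx\sum_bb_cb_{c'}\,\omega_{vb}=\pi\,\omega^{c''}_v\approx\pi A_{c''}\omega .
\]

\emph{Step 5: the contradiction.} Expanding the corner cell in two ways gives
\[
A_{11}A_{21}A_{12}A_{22}\sim A_{31}A_{32}\sim A_{33}\sim-A_{13}A_{23}\sim-A_{11}A_{12}A_{21}A_{22}.
\]
Hence $A_{21}A_{12}\sim-A_{12}A_{21}$.

Now take the edge $(u,v)=(u_{11},v_{11})$. One of the cells $12$ and $21$, say $c$, lies in $\varphi(u)$. The other, $c'$, lies in $\varphi'(v)$. By \eqref{eq:comm}, $A^c_u\omega^{c'}_v\approx\omega^{c'}_vA^c_u$. By \eqref{eq:transport},
\[
A^c_u\omega^{c'}_v\approx A^c_u\omega A_{c'}\approx A_cA_{c'}\omega,\qquad
\omega^{c'}_vA^c_u\approx A_{c'}\omega A^c_u\approx A_{c'}A_c\omega .
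\]
So also $A_{21}A_{12}\sim A_{12}A_{21}$, and therefore $A_{12}A_{21}\omega\approx0$. This operator has trace norm 1, so $q\sqrt\eps=\Omega(1)$.
\end{proof}

\subsection{Accumulation against memory attacks}

Fix a device $i$. Write $a$ for its outputs, $b$ for the outputs of all other devices, and $M_{-i}$ for the tensor product of their POVMs. The state of device $i$ conditioned on the other outputs is
\[
\sigma_i(b_{\leq t}|x_{\leq t})=\Tr_{-i,E}\big[(\id\otimes M_{-i}(b_{\leq t}|x_{\leq t})\otimes\id_E)\rho\big].
\]
For a history $h_t=(x_{\leq t},a_{\leq t},b_{\leq t})$, let $L_t$ be the number of lost rounds and put
\[
\Phi_i(h_t)=\big\|M_i(a_{\leq t}|x_{\leq t})\big\|^2_{\sigma_i(b_{\leq t}|x_{\leq t})}.
\]
Define $\eta\in(0,1)$ by $2^{-\eta}=1-\kappa\eps_0/2$.

\begin{lemma}\label{lem:acc}
For every device $i$,
\[
\E_X\Big[\mathbf 1\{I=i\}\sum_{a_{\leq\tau},b_{\leq\tau}:\,L_\tau\leq\gamma T}\Phi_i(h_\tau)\Big]\leq2^{\gamma T-\eta G}.
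\]
\end{lemma}

\begin{proof}
Fix $h=h_{t-1}$. By \eqref{eq:causal}, (P1) and (P2), every input $s$ satisfies
\begin{equation}\label{eq:mono}
\sum_{a_t,b_t}\Phi_i(h,s,a_t,b_t)\leq\Phi_i(h).
\end{equation}
Suppose round $t$ is assigned to $i$ because of $\Gamma_{ij}$, and take the test that matches its minor. Let $M^u_a$ be the sum of $M_i(a_{\leq t}|x_{\leq t})$ over those $a_t$ that answer $a$ in this test, when $x_{t,i}=u$. Let $\sigma^v_b$ be the sum of $\sigma_i(b_{\leq t}|x_{\leq t})$ over those $b_t$ in which device $j$ answers $b$. By \eqref{eq:causal}, this sum depends on $x_t$ only through $v=x_{t,j}$.

Lemma~\ref{lem:single} gives an edge $(u,v)$, which comes from a heavy tuple $s$. A round that is not lost passes this test. So, by (P1) and (P2), the terms of \eqref{eq:mono} that are not lost sum to at most $(1-\eps_0)\Phi_i(h)$ for this $s$.

Let $\ell_t\in\{0,1\}$ indicate a loss. Since $2^{-\ell_t}=\frac12+\frac12\mathbf 1\{\ell_t=0\}$ and $\mu(s|x_{<t})\geq\kappa$, we obtain
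\begin{equation}\label{eq:step}
\sum_s\mu(s|x_{<t})\sum_{a_t,b_t}2^{-\ell_t}\,\Phi_i(h,s,a_t,b_t)\leq2^{-\eta}\,\Phi_i(h).
\end{equation}
In all other rounds, \eqref{eq:mono} gives \eqref{eq:step} without the factor $2^{-\eta}$.

Let $g_t$ be the number of rounds up to $t$ assigned to $i$. Then
\[
\Psi_t=2^{\eta g_t}\sum_{a_{\leq t},b_{\leq t}}2^{-L_t}\Phi_i(h_t)
\]
is a non-negative supermartingale with respect to $X_1,X_2,\dots$, and $\Psi_0=1$. Optional stopping gives $\E\Psi_\tau\leq1$. The claim follows because $g_\tau=G$ when $I=i$.
\end{proof}

\section{Proofs for the randomness post-processing}\label{app:post}

\subsection{Extraction from a collision bound}

Let $\Ext$ be a $(k,\eps_{ext})$ extractor with $m$ output bits, where $k$ is an integer. Fix a non-zero $\zeta\in\{0,1\}^m$ and put $\chi(a,x)=(-1)^{\zeta\cdot\Ext(a,x)}$.

\begin{lemma}\label{lem:extract}
Let $X$ have min-entropy at least $k+k'$, and set $\eps'=2\eps_{ext}+2^{1-k'}$. Let $\{M_a\}$ be a POVM and $\mathcal S$ a set of outcomes. Let $\sigma\geq0$ and $Q=\sum_{a\in\mathcal S}\|M_a\|^2_\sigma$. For any Hermitian operators with $-\sigma\leq\sigma_x\leq\sigma$,
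\[
\E_X\Big|\sum_{a\in\mathcal S}\chi(a,X)\Tr(M_a\sigma_X)\Big|\leq(\Tr\sigma)^{1/2}\Big(\eps'\Tr\sigma+2^k\sqrt{Q\Tr\sigma}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first show that all weights $p(a)\geq0$ satisfy
\begin{equation}\label{eq:classical}
\E_X\Big|\sum_a\chi(a,X)p(a)\Big|\leq\eps'\sum_ap(a)+2^k\max_ap(a).
\end{equation}
This is trivial if $\sum_ap(a)\leq2^k\max_ap(a)$. Otherwise the normalised weights have min-entropy at least $k$. Fewer than $2^k$ strings $x$ then give a bias above $2\eps_{ext}$, since the uniform distribution on such strings would contradict the extractor property. The same holds for a bias below $-2\eps_{ext}$. Together these strings have probability at most $2^{1-k'}$, which proves \eqref{eq:classical}.

Put $F_x=\sum_{a\in\mathcal S}\chi(a,x)M_a$, and write $\sigma_x=\sigma^{1/2}W_x\sigma^{1/2}$ with $W_x$ Hermitian and $\|W_x\|_\infty\leq1$. By (P3),
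\[
|\Tr(F_x\sigma_x)|=|\langle F_x,W_x\rangle_\sigma|\leq(\Tr\sigma)^{1/2}\|F_x\|_\sigma .
\]
The numbers $p(a,a')=\langle M_a,M_{a'}\rangle_\sigma$ are non-negative and sum to $\Tr\sigma$. We have
\[
\|F_x\|_\sigma^2\leq\sum_{a'}\Big|\sum_{a\in\mathcal S}\chi(a,x)p(a,a')\Big|.
\]
Applying \eqref{eq:classical} for each $a'$ gives
\[
\E_X\|F_X\|_\sigma^2\leq\eps'\Tr\sigma+2^k\sum_{a'}\max_{a\in\mathcal S}p(a,a').
\]
Choose a maximiser for each $a'$, and let $M'_a$ be the sum of the $M_{a'}$ whose maximiser is $a$. Then $\sum_aM'_a=\id$. The last sum equals $\sum_{a\in\mathcal S}\langle M_a,M'_a\rangle_\sigma$, which is at most $\sqrt{Q\Tr\sigma}$ by Cauchy--Schwarz and (P1). Concavity of the square root completes the proof.
\end{proof}

We will average this bound over many instances. If the weighted sum of their values $\Tr\sigma$ is at most 1, and that of their values $Q$ is at most $\bar Q$, then two uses of Cauchy--Schwarz bound the weighted sum of the left sides by
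\begin{equation}\label{eq:avg}
\Big(\eps'+2^k\sqrt{\bar Q}\Big)^{1/2}.
\end{equation}

\subsection{Approximating the decision to abort}

We use the following theorem of de Wolf \cite{deWolf}. Let $f:\{0,1\}^T\to\{0,1\}$ be symmetric, and constant on the Hamming weights from $t$ to $T-t$, where $0<t\leq T/2$. For $\eps\in[2^{-T},1/3]$, there is a real polynomial of degree $O(\sqrt{tT}+\sqrt{T\log(1/\eps)})$ that is within $\eps$ of $f$ at every point.

Let $f(\ell)$ be the indicator of $\sum_t\ell_t\leq\gamma T$, with $\gamma\leq1/4$ and $T$ large. Take $\eps=2^{-\gamma T}$ and expand the polynomial in the Fourier basis. This gives an absolute constant $c_1$ and coefficients $\hat p_J$, indexed by sets $J$ of rounds, such that for all $\ell$
\begin{equation}\label{eq:poly}
\Big|f(\ell)-\sum_{|J|\leq c_1\sqrt\gamma\,T}\hat p_J\,(-1)^{\sum_{t\in J}\ell_t}\Big|\leq2^{-\gamma T}.
\end{equation}
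Each $|\hat p_J|$ is at most 2, because the polynomial is bounded by 2.

\section{Security analysis: proof of Theorem~\ref{thm:main}}\label{app:together}

\paragraph{Parameters.} The constants $r,\theta,\kappa,\eta$ and the integer $G$ were fixed in App.~\ref{app:stat}. Let $k=\lfloor\eta G/8\rfloor$, which is linear in $T$ and at most $T$. Take a $(k,\eps_{ext})$ extractor on $wT\geq n$ bits from Prop.~\ref{prop:ext}. There is a constant $\beta>0$ such that, for large $T$,
\begin{equation}\label{eq:beta}
2\eps_{ext}+2^{1-3T}+\sqrt D\,2^{-\eta G/8}\leq2^{-2\beta T}.
\end{equation}
None of these choices involves $\gamma$. Let $h_2$ be the binary entropy, and choose $\gamma>0$ so small that
\begin{equation}\label{eq:gamma}
\gamma\leq\min\Big\{\frac14,\frac\beta2,\frac{\eta\theta}{4D}\Big\},\qquad c_1\sqrt\gamma\leq\frac12,\qquad h_2(c_1\sqrt\gamma)+wc_1\sqrt\gamma\leq\frac\beta2 ,
\end{equation}
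and that the extractor has at least $m=\lfloor\gamma T/2\rfloor$ output bits.

\paragraph{Reduction to parities.} Let $\rho^z$ be the operator on $XE$ for the event that the protocol does not abort and outputs $z$. Put $\hat\rho_\zeta=\sum_z(-1)^{\zeta\cdot z}\rho^z$. By Fourier inversion, the left side of \eqref{eq:sec} is at most $\frac12\sum_{\zeta\neq0}\|\hat\rho_\zeta\|_1$.

Fix $\zeta\neq0$. There are Hermitian operators $U_x$ on $E$, of norm at most 1, with
\begin{equation}\label{eq:bias}
\|\hat\rho_\zeta\|_1=\sum_x\mu(x)\sum_{a_1,\dots,a_D}f(\ell)\prod_j\chi(a_j,x)\;\Tr\Big[\Big(\bigotimes_jM_j(a_j|x)\otimes U_x\Big)\rho\Big].
\end{equation}
Here $a_j$ is the full output of device $j$. Each trace is bounded in absolute value by the probability of the corresponding outputs. So, by Lemma~\ref{lem:view}, discarding the strings $x$ whose view is not regular changes \eqref{eq:bias} by at most $2^{1-T}$.

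\paragraph{Removing the decision to abort.} For the remaining $x$, write $a$ for the output of device $I$ and $b$ for the other outputs. Let $e$ be the indicator of $L_\tau\leq\gamma T$. Then $f=ef$. Replace the factor $f$ on the right by the polynomial in \eqref{eq:poly}. This changes the sum by at most $2^{-\gamma T}$.

Split the term of each set $J$ according to the value $u$ of the outputs $a_J$ of device $I$ in the rounds of $J$. By \eqref{eq:gamma}, there are at most $2^{\beta T/2}$ pairs $(J,u)$. It remains to bound the term of one pair, without its coefficient $\hat p_J$.

\paragraph{Bounding one term.} Fix $(J,u)$, a regular view $y$ and the outputs $b_{\leq\tau}$. The view determines $I$, $\tau$ and all inputs of device $I$. Hence the following objects are fixed:
\[
M_a=M_I(a|x),\qquad\sigma=\sigma_I(b_{\leq\tau}|x_{\leq\tau}),\qquad\mathcal S=\{a:\ e=1,\ a_J=u\}.
\]
For $a\in\mathcal S$, the sign $(-1)^{\sum_{t\in J}\ell_t}\prod_{j\neq I}\chi(a_j,x)$ depends only on $x$ and $b$. Call it $\nu(x,b)$, and put
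\[
\sigma_x=\sum_{b_{>\tau}}\nu(x,b)\,\Tr_{-I,E}\big[(\id\otimes M_{-I}(b|x)\otimes U_x)\rho\big].
\]
By \eqref{eq:causal}, $-\sigma\leq\sigma_x\leq\sigma$. The term of $(J,u)$ equals
\[
\sum_{y\text{ regular}}\Pr[Y=y]\sum_{b_{\leq\tau}}\E\Big[\sum_{a\in\mathcal S}\chi(a,X)\Tr(M_a\sigma_X)\,\Big|\,Y=y\Big].
\]
By Lemma~\ref{lem:view}, Lemma~\ref{lem:extract} applies to each expectation with $k'=3T$. For each $y$, the traces of $\sigma$ sum to 1 over $b_{\leq\tau}$. By (P1) and \eqref{eq:causal},
\[
\sum_{a\in\mathcal S}\|M_a\|^2_\sigma\leq\sum_{a_{\leq\tau}:\,L_\tau\leq\gamma T}\Phi_I(h_\tau).
\]
Lemma~\ref{lem:acc} and \eqref{eq:gamma} therefore allow $\bar Q=D2^{\gamma T-\eta G}\leq D2^{-\eta G/2}$ in \eqref{eq:avg}. By \eqref{eq:beta}, the term is at most $2^{-\beta T}$ in absolute value.

\paragraph{Conclusion.} Adding the contributions gives
\[
\|\hat\rho_\zeta\|_1\leq2^{1-T}+2^{-\gamma T}+2\cdot2^{\beta T/2}\,2^{-\beta T}\leq5\cdot2^{-\gamma T}.
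\]
Summing over $\zeta$ gives $\eps_{sec}\leq3\cdot2^{-\gamma T/2}$. Since $T=n/(Dr)$, this proves part 1. In part 2, the Chernoff bound gives an abort probability of at most $\exp(-\gamma T/6)$. Part 3 follows from Prop.~\ref{prop:ext}, as each round has constant size. \qed

\section{Extension: communication between rounds}\label{app:comm}

We prove Theorem~\ref{thm:comm}. Since $\alpha>D/(2D-1)$, we can choose $\xi$ with $(1-\alpha)D/(D-1)<\xi<\alpha$. Let $X'$ be the prefix of $X$ whose length $n'=DrT$ is the largest multiple of $Dr$ not exceeding $\xi n$. Its min-entropy is at least $\alpha n-(n-n')$. For large $n$, its rate is therefore at least a constant $\alpha'>1/D$. We choose the constants of App.~\ref{app:stat} for $\alpha'$.

Call $x'$ \emph{good} if it has at least $G$ rich rounds and probability at least $2^{-(\alpha+\xi)n/2}$. By Lemma~\ref{lem:view} and a union bound, $X'$ is good except with probability $2^{1-T}+2^{-(\alpha-\xi)n/2}$. Given a good $x'$, the source has min-entropy at least $(\alpha-\xi)n/2$.

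\paragraph{Accumulation.} Let $\sigma$ be the initial state of all devices. Dilate their operations, so that measurements are projective and joint operations are isometries. For a history $h$, let $K(h)$ be the Kraus operator from the initial space to the space just before the next round. That round measures a product $\Pi^s_a$ of local projectors, where $a$ now denotes all outputs.

Put $\Phi(h)=\|K(h)^\dagger K(h)\|_\sigma^2$ and $\omega=(K(h)\sigma^{1/2}K(h)^\dagger)^2$. Then
\[
\Phi(h)=\Tr\omega,\qquad\Phi(h,s,a)=\|\Pi^s_a\|^2_\omega .
\]
So the analogue of \eqref{eq:mono} follows from (P1).

In a rich round, take the test on devices $i,j$ that matches the minor. Let $P^u_a$ and $N^v_b$ be their projectors for this test, with $N^v_b$ regarded as acting on all devices other than $i$. Put $\sigma^v_b=\Tr_{-i}[(\id\otimes N^v_b)\omega]$.

Average $\omega$ over conjugation by the unitaries $\id\otimes U$ with $U$ commuting with $N^v_b$. Each conjugation preserves $\|P^u_a\otimes N^v_b\|_\omega^2$. The average is block diagonal, and its block on the range of $N^v_b$ is $\sigma^v_b\otimes N^v_b/\Tr N^v_b$. Concavity (P2) gives
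\[
\|P^u_a\otimes N^v_b\|^2_\omega\leq\|P^u_a\|^2_{\sigma^v_b}.
\]
Together with (P1) and Lemma~\ref{lem:single} for $M=\id$, this proves \eqref{eq:step} in every rich round. The supermartingale argument, run to round $T$, then shows
\[
\E\Big[\mathbf 1\{X'\text{ good}\}\sum_{\text{outputs with }L_T\leq\gamma T}\Phi(h_T)\Big]\leq2^{\gamma T-\eta G}.
\]

\paragraph{Extraction.} Given $x'$, the POVM of the whole run and the set $\mathcal S$ of accepted outputs are fixed. Apply Lemma~\ref{lem:extract} with
\[
\sigma_x=\Tr_E[(\id\otimes U_x)\rho],\qquad k=\lfloor\min\{\eta G/8,(\alpha-\xi)n/4\}\rfloor,\qquad k'=(\alpha-\xi)n/4 .
\]
For $\gamma\leq\eta\theta/(4D)$, \eqref{eq:avg} gives $\|\hat\rho_\zeta\|_1\leq2^{-\beta' n}$ for all $\zeta\neq0$ and some constant $\beta'>0$. Taking $m$ to be a small enough constant fraction of $n$ proves part 1. Parts 2 and 3 follow as before. \qed

\section{Lower bound on the number of devices}\label{app:lower}

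\subsection{Classical simulation}

Let $W_j(x)$ be the word formed by the inputs sent to device $j$ when the source is $x$. Append $x$ as a final input whose answer is ignored. The words of each device are then distinct, and none is a prefix of another.

A \emph{schedule} is a tuple $p=(p_1,\dots,p_D)$ in which each $p_j$ is a word of device $j$. Different coordinates may come from different source strings. A list of schedules is \emph{acyclic} if every entry after the first has an earlier entry, its \emph{parent}, with this property: in each coordinate, no earlier entry shares a longer prefix with it than the parent does.

\begin{lemma}\label{lem:glue}
For any isolated quantum devices and any acyclic list, some mixture of deterministic devices reproduces their output distribution on every schedule in the list.
\end{lemma}

\begin{proof}
A deterministic device assigns an output to each input prefix. We sample these outputs by going through the list. At each entry, the prefixes that already have outputs are all prefixes of the parent's words. By induction, their outputs have the joint distribution of the quantum devices. By \eqref{eq:causal}, this distribution does not depend on how the words continue. Sample the remaining outputs of the entry from the quantum conditional distribution.
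\end{proof}

Suppose an acyclic list contains $W(x)=(W_1(x),\dots,W_D(x))$ for all $x$ in a set $S$ with $|S|\geq2^{k+2}$. The quantum devices pass with probability at least $1/2$ when $X$ is uniform on $S$. By Lemma~\ref{lem:glue}, some deterministic devices pass on at least half of $S$. On at least a quarter of $S$, they pass with the same first output bit. The uniform distribution on this subset is the source required in Theorem~\ref{thm:lower}. It remains to find $S$.

\subsection{Two devices}

Sort the source strings by the lexicographic order of $W_1$. By the Erd\H os--Szekeres theorem, $W_2$ is monotone on a subsequence of length at least $2^{n/2}$. In a monotone list of words, each word shares its longest prefix among earlier words with its predecessor. So this subsequence is acyclic, which proves (a).

Repeating the step for each further device gives $|S|\geq2^{n/2^{D-1}}$. This proves (c) for $D\leq4$.

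\subsection{Affine protocols}

Read each word bit by bit, and consider the linear parts of these bits in order. We construct subspaces $\mathbb F_2^n=U_0\supset U_1\supset\cdots$ and vectors $v_s\in U_{s-1}\setminus U_s$, with $\dim U_s\geq\dim U_{s-1}-D$. For every device, the first functional that is non-zero on $U_s+\langle v_s\rangle$ will vanish on $U_s$.

Let $U_{s-1}\neq0$, and let $f$ be the first functional of device 1 that is non-zero on it. Put $U=U_{s-1}\cap\ker f$ and pick $v\in U_{s-1}$ with $f(v)=1$. For each further device, let $f$ be its first functional that is non-zero on $U+\langle v\rangle$. If $f$ does not vanish on $U$, replace $v$ by a vector in $v+U$ with $f(v)=1$, and then replace $U$ by $U\cap\ker f$. This preserves the property for the devices already treated. Finally set $U_s=U$ and $v_s=v$.

The process yields $d\geq n/D$ independent vectors. Let $S$ be their span, listed in lexicographic order of the coefficients. If the coefficients of $x$ and $x'$ first differ at position $s$, then $x-x'\in v_s+U_s$. So $W_j(x)$ and $W_j(x')$ first differ at a bit that depends only on $j$ and $s$, and whose position increases with $s$. The predecessor of each entry is therefore a parent. This proves (b).

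\subsection{General protocols}

The following lemma, applied to $S=\{0,1\}^n$, proves (c) for $D\geq5$.

\begin{lemma}
Let $D\geq5$. For every non-empty set $S$ of source strings and every schedule $p$, there is an acyclic list that starts with $p$ and contains $W(x)$ for at least $|S|^{1/(2D)}$ strings $x\in S$. Moreover, the $j$-th coordinate of every entry is $p_j$ or a word $W_j(x)$ with $x\in S$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $S=\{x\}$, take the list $p,W(x)$. Otherwise split $S$ into disjoint sets with $|S_1||S_2|\geq\frac29|S|^2$.

For $j=1,\dots,D$ in turn, we shrink these sets and choose a word $p'_j$ so that they become \emph{separated}. This means that the common prefix of $W_j(x_1)$ and $W_j(x_2)$ is a prefix of $p'_j$ for all $x_1\in S_1$ and $x_2\in S_2$.

Group the words into \emph{branches}, according to the position and the symbol at which they leave $p_j$. The word $p_j$ forms its own branch. Let $a_u$ and $b_u$ be the fractions of $S_1$ and $S_2$ in branch $u$. There are two cases.
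\begin{itemize}
\item Some branch has $a_ub_u\geq4/11$. Restrict both sets to it and scan its words in lexicographic order. Let $p'_j$ be the first word at which half of one set has been seen. Keep the part of that set up to and including $p'_j$, and the part of the other set after $p'_j$. Each part is at least half of its restricted set.
\item No branch does. Then $\sum_ua_ub_u\leq\sqrt{4/11}\sum_u\sqrt{a_ub_u}<0.61$. Put $p'_j=p_j$. Give each branch to $S_1$ or $S_2$ at random, and keep only the elements of each set that lie in its own branches. The product of the sizes is multiplied on average by $\frac14(1-\sum_ua_ub_u)>\frac1{11}$. Fix a choice that achieves this.
\end{itemize}
In both cases the sets are separated, and the product of their sizes drops by a factor of at most 11. Since $D\geq5$, at the end
\[
|S_1||S_2|\geq\tfrac29\,11^{-D}|S|^2\geq16^{-D}|S|^2 .
\]
Take the lists given by induction for $(S_1,p')$ and $(S_2,p')$. Write down $p$, then the first list, then the second list without its initial entry $p'$.

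The parent of $p'$ is $p$, and all later entries keep their parents. Indeed, any prefix that such an entry shares with $p_j$ is a prefix of $p'_j$, because either $p'_j=p_j$ or the entry's word lies in the branch of $p'_j$. By separation, any prefix shared between the two lists is also a prefix of $p'_j$. So the combined list is acyclic, and its coordinates have the required form. The number of strings it covers is at least
\[
|S_1|^{1/(2D)}+|S_2|^{1/(2D)}\geq2\,(|S_1||S_2|)^{1/(4D)}\geq|S|^{1/(2D)}.\qedhere
\]
\end{proof}

\end{document}
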